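# The Viterbi process exists without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Viterbi process of a hidden Markov model is the limit of the maximum a posteriori (MAP) paths as the horizon grows. On a continuous state space, the known existence theorems require a strongly log-concave posterior. We prove existence without convexity, in any dimension and with no smallness condition, assuming that the observation score identifies the state. We also prove a law of large numbers for the MAP paths. In the log-concave case we remove the smoothness, growth and dimension restrictions from the theorem of Chigansky and Ritov. In particular, three of their five hypotheses already imply exponential convergence.

## 1. Introduction

Let $(X_m)_{m\ge0}$ be a Markov chain on a space $S$, with initial density $\mu$ and transition density $q$. Given the chain, the observations $Y_m$ are independent with densities $p(X_m,\cdot)$. A *MAP path* $\hat X^n=(\hat X^n_0,\dots,\hat X^n_n)$ is a minimiser of

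$$
H_n(x_{0:n})=-\log\mu(x_0)-\sum_{m=1}^n\log q(x_{m-1},x_m)-\sum_{m=0}^n\log p(x_m,Y_m).
$$

We say that *the Viterbi process exists* if there is a process $\hat X$ such that, almost surely, minimisers exist for all $n$ and $\hat X^n_m\to\hat X_m$ for every $m$, whichever minimisers are chosen.

### 1.1 Previous results

For finite $S$, existence was proved under successively weaker conditions by Caliebe and Rösler [2], Lember and Koloydenko [11], and Lember and Sova [12]. These proofs use *barriers*: blocks of observations that force the MAP path through a given state. To my knowledge there are two general results for continuous $S$.

**Chigansky and Ritov** [3, Theorem 3.1] take $S=\mathbb R$. Their conditions (a1)–(a3) require $\mu$, $q$ and $p(\cdot,y)$ to be bounded, $C^2$ and log-concave, with $q,p>0$ and $p(\cdot,y)$ uniformly strongly log-concave. Condition (a4) says that $H_n(X_{0:n})$ grows at most linearly. Condition (a5) bounds the mixed derivative of $\log q$ polynomially in terms of $\log q$. Their proof gives the rate $O(n^{-\beta})$ for every $\beta$.

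**Whiteley, Jones and Domanski** [15] take $S=\mathbb R^d$ and positive $C^1$ densities. They obtain exponential bounds under a diagonal dominance condition, which gives "decay-convexity" and in particular strong convexity of $H_n$. They treat a Gaussian autoregression with Cauchy observation noise when the autoregressive coefficient is small. They treat nonlinear dynamics when the observation noise is small. They leave the ergodic properties of the Viterbi process open.

Neither theorem allows a posterior with more than one local maximum.

### 1.2 New results

In the first theorem, $S$ is any metric space with compact closed balls, equipped with a $\sigma$-finite reference measure. The observations lie in an open set $O\subset\mathbb R^{d'}$, and $p(x,\cdot)$ is a Lebesgue density.

**Theorem 1.** *Assume the following.*

* **(H1)** *The functions $\mu,q,p$ are positive and continuous, $\mu$ and $q$ are bounded, and $\nabla_yp$ exists and is continuous on $S\times O$.*
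* **(H2)** *For almost every $y$, the map $x\mapsto\nabla_y\log p(x,y)$ is injective and $p(\cdot,y)$ vanishes at infinity.*
* **(H3)** *The chain has an invariant probability $\pi$, and*
$$
\mathbb E_\pi[-\log q(X_0,X_1)]<\infty,\qquad 
\mathbb E_\pi\log\frac{\sup_xp(x,Y_0)}{p(X_0,Y_0)}<\infty .
$$

*Then the Viterbi process exists. Moreover, almost surely, the empirical measures*
$$
\frac1n\sum_{m=1}^n\delta_{(X_m,Y_m,\hat X^n_m)}\quad\text{and}\quad\frac1n\sum_{m=1}^n\delta_{(X_m,Y_m,\hat X_m)}
$$
*converge weakly to the same deterministic probability measure.*

*The conclusions also hold, with $X_m$ omitted, for data not generated by the model. In that case replace (H3) by the following: $(Y_m)_{m\in\mathbb Z}$ is stationary and ergodic, the law of $Y_0$ given $(Y_m)_{m\ne0}$ is absolutely continuous, and $\mathbb E\log[\sup_xp(x,Y_0)/p(o,Y_0)]<\infty$ for some $o\in S$.*

The law of large numbers is a continuous-state counterpart of the finite-state results of Kuljus and Lember [10].

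Next consider additive models in Euclidean spaces:
$$
X_m=F(X_{m-1})+W_m,\qquad Y_m=G(X_m)+V_m .
$$
Here $X_0$, the $W_m$ and the $V_m$ are independent, with bounded, positive, continuous densities $e^{-\psi_0}$, $e^{-\psi}$ and $e^{-g}$ respectively. We assume $\mathbb E\psi(W_1)+\mathbb Eg(V_1)<\infty$.

**Theorem 2.** *The Viterbi process exists in each of the following cases.*

* **(a)** *$F$ is continuous and the chain has an invariant probability; $G$ is continuous and injective, with $|G(x)|\to\infty$ as $|x|\to\infty$; and $g$ is $C^1$ and strictly convex.*
* **(b)** *$F$ is any linear map, $G$ is linear and injective, and $g$ is $C^1$ and strictly convex.*
* **(c)** *$F$ is linear with spectral radius less than one, $G$ is any linear map, and $\psi_0,\psi$ are $C^1$ and strictly convex.*

Case (a) covers multi-well dynamics with multimodal or Cauchy innovations, observed in Gaussian noise of any positive variance. Case (b) includes random walks and explosive signals. Case (c) includes the Cauchy example of [15] for every stable coefficient.

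The third theorem contains that of [3]. Its observation space is arbitrary and may be discrete, and the data are generated by the model.

**Theorem 3.** *Let $S=\mathbb R^d$ with Lebesgue measure. Let $\mu$, $q$ and each $p(\cdot,y)$ be upper semicontinuous and log-concave, with zeros allowed. Suppose that for some $\kappa>0$, almost surely, $H_n-\frac\kappa2|\cdot|^2$ is convex for every $n$. Then the Viterbi process exists, and for each $\varepsilon\in(0,1)$,*
$$
\sum_{m\le(1-\varepsilon)n}|\hat X^n_m-\hat X_m|^2=O(1/n)\qquad\text{a.s.}
$$
*If also $q>0$ and $\log q$ has a locally Lipschitz gradient, the sum is almost surely $O(e^{-cn})$ for a deterministic $c=c(\varepsilon)>0$.*

The hypothesis on $H_n$ holds whenever every $-\log p(\cdot,y)$ is $\kappa$-strongly convex. Thus conditions (a1)–(a3) of [3] alone give exponential convergence, in every dimension. Conditions (a4) and (a5) are unnecessary.

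**Scope.** Theorems 1 and 2 give no rate, and none of our results replaces the explicit bounds of [15] for individual observation sequences.

The injectivity in (H2) cannot simply be dropped. Take $S=\{1,2\}$, $q(1,2)=0.9$, $q(2,1)=0.8$ and $\mu=(0.49,0.51)$, and let $p(x,\cdot)$ be standard normal for both $x$. All other hypotheses of Theorem 1 hold. The MAP path alternates between the two states. It starts at $1$ for odd $n$ and at $2$ for even $n$, so it does not converge.

### 1.3 Method and credits

Theorems 1 and 2 follow from a result on stationary random costs, Theorem 4 below. Several ingredients of its proof have known sources. The construction of a conjugate pair of Bellman solutions comes from weak KAM theory [7]. The Cesàro averaging of cost increments is familiar from first-passage percolation [4]. The use of absolutely continuous noise to rule out ties comes from the theory of the randomly forced Burgers equation [6, 8]. A related finite-state result for i.i.d. max-plus matrices is due to Merlet [13].

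In [8] (see also the summary in [9]), the state space is a torus and the forcing is i.i.d. Conditions on the support of the forcing first give loss of memory. This yields stationary solutions that depend only on the past or only on the future.

We reverse this order. We construct stationary solutions using the whole data sequence, and show that they *automatically* depend on one side only (Lemma 8). Loss of memory is then a consequence. This is why we need no barriers, independence or support conditions.

## 2. Stationary random costs

Let $(S,\varrho)$ be a metric space with compact closed balls, $\mathsf Z$ a Polish space, and $O\subset\mathbb R^{d'}$ an open set. Let $\zeta_m=(Z_m,\Xi_m)$, $m\in\mathbb Z$, be a stationary ergodic sequence in $\mathsf Z\times O$. We realise it as the coordinate process, with shift $\theta$. A random sequence $(f_m)$ is *covariant* if $f_m=f_0\circ\theta^m$ a.s.

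Consider
$$
\mathcal H_n(x_{0:n})=\varphi(x_0,\zeta_0)+\sum_{m=1}^nc(x_{m-1},x_m,\zeta_m)+\Phi(x_n).
$$
Write $\nabla_\xi$ for the gradient in the $O$-variable. We assume the following.

* **(A1)** The functions $\varphi,c,\Phi$ are real-valued and continuous, and $\Phi\ge0$. The gradients $\nabla_\xi\varphi$ and $\nabla_\xi c$ exist and are jointly continuous.
* **(A2)** The law of $\Xi_0$ given $(Z_m)_{m\in\mathbb Z}$ and $(\Xi_m)_{m\ne0}$ is a.s. absolutely continuous.
* **(A3)** Almost surely, $x\mapsto\nabla_\xi\varphi(x,\zeta_0)$ is injective, and for all $x,x',y,y'$,
$$
\nabla_\xi c(x,x',\zeta_0)=\nabla_\xi c(y,y',\zeta_0),\quad x'\ne y'\quad\Longrightarrow\quad\varrho(x',y')<\varrho(x,y).
$$
* **(A4)** Almost surely, $\varphi(\cdot,\zeta_0)$ has compact sublevel sets. There are a function $\Psi:S\to[0,\infty)$ with bounded sublevel sets and a Borel function $a$ such that, almost surely,
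$$
c_m(x,x'):=c(x,x',\zeta_m)-a(\zeta_m)\ge\Psi(x')\quad\text{for all }x,x'.
$$
There is also a reference path $o_m=o(Z_m)\in S$, with $o$ Borel, such that $\mathbb E[c_0(o_{-1},o_0)+\Phi(o_0)]<\infty$.

The implication in (A3) holds vacuously if $\nabla_\xi c(x,x',\zeta_0)$ determines $x'$.

**Theorem 4.** *Assume (A1)–(A4). There are a process $(\hat x_m)_{m\ge0}$ and a covariant process $(x^*_m)_{m\in\mathbb Z}$ with the following properties. Almost surely, each $\mathcal H_n$ has a minimiser. For every choice of minimisers $x^n$, we have $x^n_m\to\hat x_m$ for all $m$, and*
$$
\frac1n\sum_{m=1}^n1\wedge\varrho(x^n_m,x^*_m)\to0,\qquad\frac1n\sum_{m=1}^n1\wedge\varrho(\hat x_m,x^*_m)\to0. \tag{1}
$$

## 3. Proof of Theorem 4

Put $\varphi_0=\varphi(\cdot,\zeta_0)-\min\varphi(\cdot,\zeta_0)$. Up to an additive constant,
$$
\mathcal H_n=\varphi_0(x_0)+\sum_{m=1}^nc_m(x_{m-1},x_m)+\Phi(x_n).
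$$
All these terms are nonnegative. By (A4) the sum has compact sublevel sets, so minimisers exist.

### Step 1. Reduction to compact sets

Let $C_m=\lceil c_m(o_{m-1},o_m)+\Phi(o_m)\rceil$. Fix $L>2\mathbb EC_0$ and a compact set $Q\supset\{\Psi\le L\}$. Define
$$
D_m=\max\{c_m(x,x'):x\in Q\cup\{o_{m-1}\},\ x'\in Q\cup\{o_m\}\}.
$$
Fix an integer $b$ so large that $I_m=\mathbf 1\{D_m\le b,\ D_{m+1}\le b\}$ has mean at least $1/2$ and the event $\Omega_b=\{\varphi_0(o_0)\le b\}$ has positive probability. Since $\mathbb E(C_0-LI_0)<0$, the ergodic theorem gives
$$
M_m:=2b+L+\sup_{i\le m\le j}\ \sum_{t=i}^j(C_t-LI_t)<\infty\quad\text{a.s.}
$$
Let $K_m$ be the smallest closed ball of integer radius, about a fixed base point, that contains $Q\cup\{\Psi\le M_m\}$. The sets $K_m$ are compact and covariant, and they take countably many values.

**Lemma 5.** *On $\Omega_b$, every minimiser $x$ of $\mathcal H_n$ satisfies $x_m\in K_m$ for $1\le m\le n$.*

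*Proof.* Call $t\in[1,n]$ a *cut time* if $I_t=1$ and $x_t\in Q$. The claim is clear at cut times. At every other time, $\Psi(x_t)\ge LI_t$.

Suppose $m$ is not a cut time. Let $[i,j]\subset[1,n]$ be the maximal interval that contains $m$ and no cut time. Replace $x_t$ by $o_t$ for $t\in[i,j]$. If $i=1$, also replace $x_0$ by $o_0$.

After the replacement, the affected terms sum to at most $2b+\sum_{t=i}^jC_t$. Indeed, a transition adjacent to a cut time costs at most $b$, we have $\varphi_0(o_0)\le b$, and $\Phi(o_n)$ is included in $C_n$. Before the replacement, these terms sum to at least
$$
\sum_{t=i}^j\Psi(x_t)\ge\Psi(x_m)-L+L\sum_{t=i}^jI_t.
$$
Minimality gives $\Psi(x_m)\le M_m$. ∎

Define
$$
\mathcal E=\sigma\big(Z_m,\,C_m,\,\mathbf 1\{D_m\le b\}:m\in\mathbb Z\big),\qquad\mathcal G_m=\mathcal E\vee\sigma(\Xi_j:j\ne m).
$$
The $\sigma$-field $\mathcal E$ is preserved by the shift, and every $K_m$ is $\mathcal E$-measurable.

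The pair $(C_m,\mathbf 1\{D_m\le b\})$ is a function of $(Z_{m-1},Z_m,\Xi_m)$. Hence $\mathcal G_0$ is generated by the $\sigma$-field in (A2) together with one countably valued variable. Conditioning an absolutely continuous law on an event of positive probability preserves absolute continuity. Therefore

$$
\text{the law of }\Xi_m\text{ given }\mathcal G_m\text{ is a.s. absolutely continuous.} \tag{2}
$$

**Lemma 6.** *Fix $m$. Let $P$ be a finite product of sets $K_j$ and copies of $S$, and let $f$ be a $\mathcal G_m$-measurable random continuous function on $P$. For $x\in P$, let $\chi(x,\xi)$ be either $c(x_i,x_j,Z_m,\xi)$ or $\varphi(x_i,Z_m,\xi)$, for fixed coordinates $i,j$. Then almost surely $\nabla_\xi\chi(\cdot,\Xi_m)$ is constant on the set of minimisers of $f+\chi(\cdot,\Xi_m)$.*

*Proof.* Any two minimisers lie in a common bounded set. Replacing $S$ by each ball of integer radius in turn, we may assume that $P$ is compact.

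The function $\Gamma(\xi)=\min_{x\in P}[f(x)+\chi(x,\xi)]$ is $\mathcal G_m$-measurable and locally Lipschitz. By Rademacher's theorem and (2), it is a.s. differentiable at $\Xi_m$. If $x$ is a minimiser, then $f(x)+\chi(x,\cdot)-\Gamma$ is nonnegative and vanishes at $\Xi_m$. So $\nabla_\xi\chi(x,\Xi_m)=\nabla\Gamma(\Xi_m)$. ∎

### Step 2. Stationary solutions of the Bellman equations

In Steps 2–5, a *path* always satisfies $x_t\in K_t$. We restrict $c_m$ to $K_{m-1}\times K_m$ and write $\|\cdot\|$ for the maximum norm. Define
$$
(T_mf)(x)=\min_{y\in K_m}[c_m(x,y)+f(y)],\qquad(T^*_mf)(y)=\min_{x\in K_{m-1}}[f(x)+c_m(x,y)].
$$
These operators commute with the addition of constants and are 1-Lipschitz for $\|\cdot\|$. Every function in their ranges has the modulus of continuity of $c_m$.

**Lemma 7.** *There are covariant $\lambda_m\in\mathbb R$ and $u_m\in C(K_m)$ such that $u_{m-1}=T_mu_m-\lambda_m$.*

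*Proof.* Let $e_{m,n}$ be the minimum of $\sum_{t=m+1}^nc_t(x_{t-1},x_t)$ over paths, with $e_{n,n}=0$. For $m<l\le n$,
$$
e_{m,l}\le e_{m,n}-e_{l,n}\le e_{m,l}+\|c_l\|,\qquad0\le e_{l-1,n}-e_{l,n}\le\|c_l\|. \tag{3}
$$
For the lower bounds, split a path at time $l$. For the upper bounds, join two optimal paths by changing the last point of the first.

The variables
$$
\lambda^N_t=\frac1N\sum_{n=t}^{t+N-1}(e_{t-1,n}-e_{t,n})\in[0,\|c_t\|]
$$
are covariant in $t$. The sequence $\lambda_0^N/(1+\|c_0\|)$ is bounded in $L^2$. By weak compactness, Mazur's lemma and passage to a subsequence, some deterministic convex combinations of the $\lambda^N_0$, with indices tending to infinity, converge a.s. Call the limit $\lambda_0$. The same combinations of the $\lambda_t^N$ converge a.s. to $\lambda_t=\lambda_0\circ\theta^t$.

Fix $m<l$. For $m<t\le l$, moving the summation range in $\lambda_t^N$ to $l\le n<l+N$ changes it by at most $(l-t)\|c_t\|/N$. Summing over $t$ and telescoping gives
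$$
\sum_{t=m+1}^l\lambda_t^N=\frac1N\sum_{n=l}^{l+N-1}(e_{m,n}-e_{l,n})+o(1).
$$
By (3), the sums $\Lambda_{m,l}=\sum_{t=m+1}^l\lambda_t$ therefore satisfy
$$
e_{m,l}\le\Lambda_{m,l}\le e_{m,l}+\|c_l\|. \tag{4}
$$

For $n>m$ put
$$
v^n_m=T_{m+1}\cdots T_n0-\Lambda_{m,n}+\|c_n\| .
$$
We have $e_{m,n}\le T_{m+1}\cdots T_n0\le e_{m,n}+\|c_{m+1}\|$. So (4) gives $0\le v_m^n\le\|c_{m+1}\|+\|c_n\|$. By recurrence, $\liminf_n\|c_n\|<\infty$ a.s. Hence $u_m=\liminf_nv^n_m$ is finite and covariant.

The functions $\inf_{n\ge N}v^n_m$ are equicontinuous and increase to $u_m$, so they converge uniformly. Also $v^n_{m-1}=T_mv^n_m-\lambda_m$. Since $T_m$ commutes with infima and with uniform limits, the lemma follows. ∎

Define the *reduced costs*
$$
r_m(x,y)=c_m(x,y)-\lambda_m+u_m(y)-u_{m-1}(x).
$$
Then $r_m\ge0$, and $\min_yr_m(x,y)=0$ for each $x$. Thus a forward path of zero reduced cost starts from every point.

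For $k\ge1$ let
$$
h^k_m(y)=\min\Big\{\sum_{t=m-k+1}^mr_t(x_{t-1},x_t):x_m=y\Big\}.
$$
For fixed $m$, these functions are nondecreasing in $k$, equicontinuous and bounded by $\|r_m\|$. Each has minimum zero. They therefore converge uniformly to a covariant $h_m\in C(K_m)$ with
$$
\min h_m=0,\qquad h_m(y)=\min_x[h_{m-1}(x)+r_m(x,y)]. \tag{5}
$$
Consequently $w_m=h_m-u_m$ is covariant and satisfies $w_m=T^*_mw_{m-1}-\lambda_m$.

### Step 3. The solutions are one-sided

The construction of $u$ and $w$ used the entire sequence $\zeta$. Write $\bar f=f-\min f$.

**Lemma 8.** *Up to null sets, $\bar u_m$ is measurable with respect to $\mathcal E\vee\sigma(\Xi_j:j>m)$, and $\bar w_m$ is measurable with respect to $\mathcal E\vee\sigma(\Xi_j:j\le m)$.*

*Proof.* It suffices to take $m=0$. Put $\mathcal F_i=\mathcal E\vee\sigma(\Xi_j:j>i)$. As $k\to\infty$, the $\sigma$-fields $\mathcal F_{-k}$ increase and generate the full $\sigma$-field. The set $K_0$ is $\mathcal E$-measurable and countably valued, and each space $C(K_0)$ is separable. So there are $\mathcal F_{-k}$-measurable $f_k\in C(K_0)$ with $\|f_k-u_0\|\to0$ in probability.

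The shifted function $f_k\circ\theta^k\in C(K_k)$ is $\mathcal F_0$-measurable. Hence so is
$$
f'_k=T_1\cdots T_k(f_k\circ\theta^k).
$$
Since $T_1\cdots T_ku_k=u_0+\Lambda_{0,k}$ and the operators are 1-Lipschitz,
$$
\|\bar f'_k-\bar u_0\|\le2\|f_k\circ\theta^k-u_k\|=2\|f_k-u_0\|\circ\theta^k .
$$
The right side tends to zero in probability, by stationarity. Thus $\bar u_0$ is $\mathcal F_0$-measurable.

For $w_0$, choose approximations $f_k$ measurable with respect to $\mathcal E\vee\sigma(\Xi_j:j\le k)$. Apply the same argument to $T^*_0\cdots T^*_{-k+1}(f_k\circ\theta^{-k})$. ∎

### Step 4. The function $h_m$ has exactly one zero

Let $\mathcal A_m=\{h_m=0\}$, a nonempty compact set. Up to an additive constant, $h_{m-1}(x)+r_m(x,x')$ equals
$$
\bar w_{m-1}(x)+\bar u_m(x')+c(x,x',Z_m,\Xi_m).
$$
By Lemma 8, the first two terms are $\mathcal G_m$-measurable. By Lemma 6, almost surely all zeros of $h_{m-1}(x)+r_m(x,x')$ have the same value of $\nabla_\xi c(x,x',\zeta_m)$.

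Choose $x',y'\in\mathcal A_m$ that realise its diameter. By (5), there are $x,y\in\mathcal A_{m-1}$ such that $(x,x')$ and $(y,y')$ are such zeros. By (A3),
$$
\operatorname{diam}\mathcal A_m=0\quad\text{or}\quad\operatorname{diam}\mathcal A_m<\operatorname{diam}\mathcal A_{m-1}.
$$
The variable $\arctan\operatorname{diam}\mathcal A_{m-1}-\arctan\operatorname{diam}\mathcal A_m$ is therefore nonnegative. It has mean zero by stationarity, so the second alternative has probability zero. Thus a.s. $\mathcal A_m=\{x^*_m\}$, for a covariant sequence $x^*$.

### Step 5. Attraction and loss of memory

A path on $[l,n]$ is a *geodesic* if it minimises $\sum_{t=l+1}^n c_t$ among paths with the same endpoints. Equivalently, it minimises $\sum_{t=l+1}^n r_t$. Write $\operatorname{osc}f=\max f-\min f$.

**Lemma 9.** *Almost surely, the following hold as $n\to\infty$.*

* **(i)** *$n^{-1}\sum_{m=1}^n1\wedge\varrho(x_m,x^*_m)\to0$, uniformly over geodesics $x$ on $[1,n]$.*
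* **(ii)** *For each $l\ge1$, $\operatorname{osc}(T_{l+1}\cdots T_n\Phi-u_l)\to0$.*

*Proof.* The compact sets $U^k_m=\{h^k_m\le1/k\}$ decrease to $\{x^*_m\}$ as $k\to\infty$. Hence
$$
\eta^k_m:=\max\big\{\varrho(y,y')+|r_{m+1}(y,z)-r_{m+1}(y',z)|:y,y'\in U^k_m,\ z\in K_{m+1}\big\}
$$
tends to zero a.s. Fix a rational $\varepsilon\in(0,1/2)$, and choose $k$ with $\mathbb P(\eta^k_0\le\varepsilon)>1-\varepsilon$.

Choose $\beta$ with $\mathbb P(\|r_0\|\le\beta)>0$. Let $\tau(n)$ be the last time $t\le n$ with $\|r_t\|\le\beta$. By the ergodic theorem, $\tau(n)/n\to1$ a.s.

Let $x$ be a geodesic on $[l,n]$, with $n$ so large that $\tau(n)>l+k$. One can go from $x_l$ to $x_{\tau(n)}$ by following a path of zero reduced cost and jumping at the last step. So the reduced cost of $x$ on $[l,\tau(n)]$ is at most $\beta$. It follows that
$$
\sum_{m=l+k}^{\tau(n)}h^k_m(x_m)\le k\sum_{t=l+1}^{\tau(n)}r_t(x_{t-1},x_t)\le k\beta .
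$$
Thus $x_m\notin U^k_m$ for at most $k^2\beta$ times $m\in[l+k,\tau(n)]$.

Now apply the ergodic theorem to $\mathbf 1\{\eta^k_m\le\varepsilon\}$. For all $n\ge n_0(\omega,l,\varepsilon)$, every geodesic on $[l,n]$ has at least $(1-2\varepsilon)n$ times $m\in[l+k,n-1]$ such that
$$
x_m\in U^k_m\quad\text{and}\quad\eta^k_m\le\varepsilon. \tag{6}
$$
At these times $\varrho(x_m,x^*_m)\le\varepsilon$. Taking $l=1$, the average in (i) is at most $3\varepsilon$. This proves (i).

For (ii), let $R_{l,n}(y,z)$ be the least reduced cost from $y\in K_l$ to $z\in K_n$, where $n\ge n_0$. Take a geodesic $x$ from $y$ to $z$ and a time $m$ as in (6). Given $y'\in K_l$, let $x'$ be a path of zero reduced cost starting from $y'$. Since $m\ge l+k$, we have $h^k_m(x'_m)=0$, so $x'_m\in U^k_m$.

Follow $x'$ until time $m$, jump to $x_{m+1}$, and then follow $x$. By (6), this gives
$$
R_{l,n}(y',z)\le R_{l,n}(y,z)+\varepsilon\qquad\text{for all }y,y',z.
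$$
Finally,
$$
(T_{l+1}\cdots T_n\Phi-u_l)(y)=\Lambda_{l,n}+\min_z\,[R_{l,n}(y,z)+\Phi(z)-u_n(z)].
$$
So the oscillation in (ii) is at most $\varepsilon$. ∎

### Step 6. Conclusion

For $l\ge1$ define, on $P_l=S\times K_1\times\dots\times K_l$,
$$
J_l(x_{0:l})=\varphi_0(x_0)+\sum_{t=1}^lc_t(x_{t-1},x_t)+\bar u_l(x_l).
$$
This function is continuous and has compact sublevel sets. We claim that it a.s. has a unique minimiser.

By Lemma 8, $J_l-\varphi_0$ is $\mathcal G_0$-measurable, and $J_l-c_t$ is $\mathcal G_t$-measurable for $1\le t\le l$. By Lemma 6, any two minimisers $x,y$ have the same value of $\nabla_\xi\varphi$ at time $0$, and the same value of $\nabla_\xi c$ at each time $1\le t\le l$. Condition (A3) gives $x_0=y_0$, and then $x_t=y_t$ by induction. This proves the claim.

Now work on $\Omega_b$, and let $x^n$ minimise $\mathcal H_n$, with $n>l$. By Lemma 5, $x^n_{0:l}$ minimises over $P_l$ the function obtained from $J_l$ by replacing $\bar u_l$ with $T_{l+1}\cdots T_n\Phi$. By Lemma 9(ii), $J_l(x^n_{0:l})\to\min J_l$. So $x^n_{0:l}$ converges to the unique minimiser of $J_l$. This defines $\hat x$ on $\Omega_b$.

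The paths $x^n_{1:n}$ are geodesics. Limits of geodesics are geodesics, so the paths $\hat x_{1:n}$ are geodesics too. Lemma 9(i) now gives (1) on $\Omega_b$.

The events $\Omega_b$ increase to an event of probability one. It remains to check that $x^*$ does not depend on $b$. For $b<b'$, both corresponding sequences $x^{*,b}$ and $x^{*,b'}$ satisfy (1) on $\Omega_b$, which has positive probability. The ergodic theorem then gives $\mathbb E[1\wedge\varrho(x_0^{*,b},x_0^{*,b'})]=0$. This proves Theorem 4. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** First let $(X_m,Y_m)_{m\in\mathbb Z}$ be the stationary version of the model. It is a Markov chain with a strictly positive transition density, so it is ergodic. Take
$$
Z_m=o_m=X_m,\qquad\Xi_m=Y_m,\qquad\Phi=0,
$$
$$
\varphi=-\log\mu(x)-\log p(x,y),\qquad c=-\log q(x,x')-\log p(x',y).
$$
Condition (A1) follows from (H1), condition (A2) from the conditional independence of the observations, and condition (A3) from (H2). The function $\varphi(\cdot,\zeta_0)$ has compact sublevel sets, because $\mu$ is bounded and $p(\cdot,Y_0)$ vanishes at infinity.

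For the rest of (A4), let $|x|$ denote the distance to a base point, and put
$$
\ell(x,y)=\log\frac{\sup_{x'}p(x',y)}{p(x,y)}\ge0.
$$
By (H2), we can choose radii $R_j\uparrow\infty$, $j\ge1$, such that the sets $E_j=\{y:\inf_{|x|\ge R_j}\ell(x,y)<j\}$ satisfy $\mathbb P(Y_0\in E_j)\le2^{-j}$. Define
$$
\Psi(x)=\#\{j:R_j\le|x|\},\qquad N(y)=\sup\big(\{0\}\cup\{j:y\in E_j\}\big).
$$
Then $\mathbb EN(Y_0)\le\sum_jj2^{-j}<\infty$. Also $\ell(x,y)+N(y)\ge\Psi(x)$: if $\Psi(x)=j\ge1$, then either $\ell(x,y)\ge j$ or $y\in E_j$. Set
$$
a(y)=-\log\sup q-\log\sup_xp(x,y)-N(y),
$$
with $a=0$ on the null set where this is infinite. Then
$$
c-a=\log\frac{\sup q}{q(x,x')}+\ell(x',y)+N(y)\ge\Psi(x').
$$
By (H3), this is integrable along the reference path. So Theorem 4 applies.

Apply (1) and the ergodic theorem to a countable convergence-determining family of bounded Lipschitz functions. Both empirical measures then converge to the law of $(X_0,Y_0,x^*_0)$.

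The conclusions are almost sure statements about $(X_m,Y_m)_{m\ge0}$. Since $q>0$, the measure $\pi$ has a strictly positive density. So the law of the model started from $\mu$ is absolutely continuous with respect to the stationary law, and the conclusions transfer to it.

For data not generated by the model, use the same argument with $Z_m$ constant and $o_m=o$. ∎

**Proof of Theorem 2.** We use two standard facts. A $C^1$ strictly convex function has an injective gradient. If $f$ is convex and $e^{-f}$ is a probability density, then $f\ge\tau|\cdot|-C$ for some $\tau>0$ and $C<\infty$.

Case (a) follows from Theorem 1, since $\nabla_y\log p(x,y)=-\nabla g(y-G(x))$.

In cases (b) and (c), write $F(x)=Ax$ and $G(x)=Bx$, and centre the path at the true signal:
$$
H_n(X_{0:n}+x_{0:n})=\psi_0(X_0+x_0)+\sum_{m=1}^n\psi(W_m+x_m-Ax_{m-1})+\sum_{m=0}^ng(V_m-Bx_m). \tag{7}
$$
It suffices to prove that the minimisers of (7) converge. Extend $(W_m,V_m)$ to a two-sided i.i.d. sequence. The laws of $X_0$ and $W_0$ are equivalent, so we may replace $X_0$ by $W_0$ on the right of (7). We take $o_m=0$.

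*Case (b).* Take $Z_m=W_m$, $\Xi_m=V_m$, $\Phi=0$, and
$$
\varphi=\psi_0(z+x)+g(\xi-Bx),\qquad c=\psi(z+x'-Ax)+g(\xi-Bx').
$$
The gradient $\nabla g(\xi-Bx')$ determines $x'$, so (A3) holds. Both $\psi_0$ and $\psi$ are bounded below, and $g(\xi-Bx')\ge\tau|Bx'|-\tau|\xi|-C$. So (A4) holds with $\Psi(x')=\tau|Bx'|$ and $a=-\tau|\xi|-C'$. Conditions (A1) and (A2) are clear.

*Case (c).* Choose a norm $\|\cdot\|$ on the state space and $\rho<1$ such that $\|Ax\|\le\rho\|x\|$. Use this norm as the metric. Choose $\tau>0$ and $C$ with $\psi,\psi_0\ge\tau\|\cdot\|-C$. Take $Z_m=V_m$, $\Xi_m=W_m$, $\Phi(x)=\tau\rho\|x\|$, and
$$
\varphi=\psi_0(\xi+x)+g(z-Bx)-\Phi(x),
$$
$$
c=\psi(\xi+x'-Ax)+g(z-Bx')+\Phi(x)-\Phi(x').
$$
The $\Phi$-terms telescope, so $\mathcal H_n$ is the right side of (7). Since $g$ is bounded below,
$$
c\ge\tau(1-\rho)\|x'\|-\tau\|\xi\|-C',
$$
and the same bound holds for $\varphi$ with $x$ in place of $x'$. This gives (A4).

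The gradient $\nabla_\xi\varphi=\nabla\psi_0(\xi+x)$ determines $x$. Equality of $\nabla_\xi c$ at $(x,x')$ and $(y,y')$ gives $x'-y'=A(x-y)$, so $\|x'-y'\|\le\rho\|x-y\|$. Hence (A3) holds, and Theorem 4 applies. ∎

## 5. Proof of Theorem 3

The proof builds on a subgradient form of the inequalities in [3, Lemma 3.1]. The growth hypotheses of [3] are replaced by two observations: the dynamics must be linear, and the true path is a sample from the posterior.

### Step 1. The dynamics are linear

We use Dubuc's characterisation of equality in the Prékopa–Leindler inequality [5]. If probability densities $f_0,f_1,f$ on $\mathbb R^d$ satisfy $f(\frac{y+y'}2)\ge\sqrt{f_0(y)f_1(y')}$ for all $y,y'$, then $f_1$ is almost everywhere a translate of $f_0$.

Apply this to $q(0,\cdot)$, $q(x,\cdot)$ and $q(x/2,\cdot)$. Upper semicontinuous log-concave densities that agree almost everywhere agree everywhere. So
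$$
q(x,y)=e^{-\psi(y-A(x))},\qquad\psi=-\log q(0,\cdot),\qquad A(0)=0.
$$
Let $Q$ be a nonempty sublevel set of $\psi$, which is compact. For $s\in[0,1]$ put
$$
v=(1-s)A(x)+sA(x')-A((1-s)x+sx').
$$
Log-concavity of $q$ gives $Q+v\subset Q$, which forces $v=0$. Thus $A$ is linear, and the variables $W_m=X_m-AX_{m-1}$ are i.i.d. with density $e^{-\psi}$.

### Step 2. The true path is nearly optimal

Almost surely, $H_n$ is proper, lower semicontinuous and strongly convex. So it has a unique minimiser $x^n$. Put $N=d(n+1)$ and $\Delta_n=H_n(X_{0:n})-H_n(x^n)$. Given $Y_{0:n}$, the vector $X_{0:n}$ has density proportional to $e^{-H_n}$.

We use an elementary form of concentration of information for log-concave laws (compare [1]). The convex function $f(z)=H_n(x^n+z)-H_n(x^n)$ satisfies $f(z/2)\le f(z)/2$. So $\int e^{-f/2}\le2^N\int e^{-f}$, which gives $\mathbb Ee^{\Delta_n/2}\le2^N$. Hence $\mathbb P(\Delta_n>2N)\le(2/e)^N$. By Borel–Cantelli and strong convexity, almost surely for all large $n$,
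$$
\frac\kappa2\sum_{m=0}^n|x^n_m-X_m|^2\le\Delta_n\le2d(n+1). \tag{8}
$$

### Step 3. Dual variables

Write $\gamma_0=-\log\mu-\log p(\cdot,Y_0)$ and $\gamma_m=-\log p(\cdot,Y_m)$ for $m\ge1$. The domain of $H_n$ is convex and a.s. has positive measure, so it has nonempty interior. The subdifferential sum and chain rules [14, Theorems 23.8 and 23.9] therefore apply.

Put $\hat W^n_m=x^n_m-Ax^n_{m-1}$. Since $0\in\partial H_n(x^n)$, there are $s^n_m\in\partial\gamma_m(x^n_m)$ and, for $1\le m\le n$, $\sigma^n_m\in\partial\psi(\hat W^n_m)$ such that
$$
s^n_m+\sigma^n_m-A^{\mathsf T}\sigma^n_{m+1}=0\qquad(0\le m\le n), \tag{9}
$$
where $\sigma^n_0=\sigma^n_{n+1}=0$. In particular, for $m<n$,
$$
(0,\dots,0,A^{\mathsf T}\sigma^n_{m+1})\in\partial H_m(x^n_{0:m}).
$$

Fix $n\le n'\le2n$, and put $\delta_m=x^n_m-x^{n'}_m$ and $S_m=\sum_{j\le m}|\delta_j|^2$. Strong monotonicity of $\partial H_m$ gives
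$$
\kappa S_m\le\langle\sigma^n_{m+1}-\sigma^{n'}_{m+1},A\delta_m\rangle\qquad(m<n). \tag{10}
$$

To bound the dual variables, define
$$
\beta^n_m=\psi(W_m)-\psi(\hat W^n_m)-\langle\sigma^n_m,W_m-\hat W^n_m\rangle\ge0.
$$
By (9), $\Delta_n$ is the sum of the $\beta_m^n$ and of the nonnegative terms $\gamma_m(X_m)-\gamma_m(x^n_m)-\langle s^n_m,X_m-x^n_m\rangle$. Thus
$$
\sum_{m=1}^n\beta^n_m\le\Delta_n. \tag{11}
$$

Call an index $m$ *regular* if $|W_m|\le M$ and $\psi(W_m+v)\le\psi(W_m)+1$ for all $|v|\le1/M$. Almost surely $W_m$ is interior to the domain of $\psi$, so the probability of being regular tends to one as $M\to\infty$. The subgradient inequality reads
$$
\langle\sigma^n_m,v\rangle\le\psi(W_m+v)-\psi(W_m)+\beta^n_m.
$$
So if $m$ is regular and $\beta^n_m\le M$, then $|\sigma^n_m|\le M(M+1)$.

### Step 4. Decay

Call $m<n$ *good* if $m+1$ is regular and, for both $\nu=n$ and $\nu=n'$,
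$$
\beta^\nu_{m+1}\le M,\qquad|x^\nu_m-X_m|\le M,\qquad|x^\nu_{m+1}-X_{m+1}|\le M.
$$
By (8), (11) and the law of large numbers, there is a deterministic $M$ with the following property. Almost surely, for all large $n$ and all $n'\in[n,2n]$, at most $\varepsilon n/4$ indices fail to be good.

Put $m_0=\lfloor(1-\varepsilon)n\rfloor$. For large $n$, at least $\varepsilon n/2$ good indices lie in $(m_0,n-1]$. Below, $L_1,L_2,C$ are positive deterministic constants.

At a good $m$, (10) gives $S_m\le L_1|\delta_m|$, that is, $S_m^2\le L_1^2(S_m-S_{m-1})$. Suppose $S_{m_0}>0$. Then at each good $m>m_0$,
$$
\frac1{S_{m-1}}-\frac1{S_m}\ge\frac{S_m-S_{m-1}}{S_m^2}\ge\frac1{L_1^2}.
$$
The sequence $1/S_m$ is nonincreasing, so summing gives
$$
S_{m_0}\le\frac{2L_1^2}{\varepsilon n}. \tag{12}
$$
This also holds trivially if $S_{m_0}=0$.

Now suppose that $\psi$ is finite and $\nabla\psi$ is locally Lipschitz. At a good $m$, both $\hat W^n_{m+1}$ and $\hat W^{n'}_{m+1}$ lie in a fixed ball. So $|\sigma^n_{m+1}-\sigma^{n'}_{m+1}|\le C|\delta_{m+1}-A\delta_m|$, and (10) gives
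$$
S_m\le L_2(|\delta_m|^2+|\delta_{m+1}|^2)=L_2(S_{m+1}-S_{m-1}).
$$
Hence $S_{m+1}\ge(1+1/L_2)S_{m-1}$. At least $\varepsilon n/4$ good indices in $(m_0,n-1]$ have the same parity, and $S_n\le Cn$ by (8). Therefore
$$
S_{m_0}\le Cn(1+1/L_2)^{-\varepsilon n/4}. \tag{13}
$$

We have shown that, almost surely for all large $n$,
$$
|x^n_{0:m_0}-x^{n'}_{0:m_0}|\le\rho_n\qquad(n\le n'\le2n).
$$
Here $\rho_n=Cn^{-1/2}$ by (12), and in the smooth case $\rho_n=Ce^{-cn/2}$ for some $c>0$ by (13). Since $m_0$ is nondecreasing in $n$, we can chain through $n,2n,4n,\dots$ to obtain
$$
\sup_{n'\ge n}|x^n_{0:m_0}-x^{n'}_{0:m_0}|\le\sum_{j\ge0}\rho_{2^jn}=O(\rho_n).
$$
So each coordinate of $x^n$ is a Cauchy sequence. Letting $n'\to\infty$ gives both stated rates. ∎
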